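# On the ideals of secant varieties to unbalanced Segre varieties

Claude

*Autonomous unpublished manuscript*

*Abstract:* Let $X$ be the Segre embedding of $\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_t}\times\mathbb P^n$, with $n$ large. A theorem of Catalisano, Geramita and Gimigliano gives the dimensions of all the secant varieties of $X$, and says which of them are defined by the minors of one flattening. We give a short proof in which:

- the reduction to generic matrices needs only one bilinear identity and the definition of dimension;
- the first $t$ factors may be replaced by any irreducible non-degenerate variety, in any characteristic.

## 0. Introduction.

The secant varieties of a Segre product of two projective spaces are the varieties of matrices of bounded rank, whose dimensions, equations and syzygies are classical. With more factors, one tries to reach this situation by regarding a tensor as a matrix, called a *flattening* of the tensor.

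Let $V\subset\mathbb P^N$ be the Segre embedding of $\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_t}$, and let $c$ be its codimension. Flattening along one further factor $\mathbb P^n$ corresponds to the inclusion
$$X=V\times\mathbb P^n\ \subset\ Y=\mathbb P^N\times\mathbb P^n .$$
The main result of Catalisano, Geramita and Gimigliano, [**CGG**, Theorem 2.4], describes the secant varieties $\sigma_s(X)$ when $n>c$. Its difficulty lies in the equality
$$\sigma_s(X)=\sigma_s(Y)\qquad\text{for } s>c. \tag{0}$$

The proofs known to us follow two routes. In [**CGG**], (0) is deduced from the fact that a general $\mathbb P^{s-1}\subset\mathbb P^N$ is spanned by points of $V$. This rests on the theory of general linear sections: a general $\mathbb P^c$ cuts $V$ in $\deg V\geq c+1$ distinct points, and these points span it. Buczyński and Landsberg [**BL**, Proposition 3.9] and Ballico, Bernardi, Catalisano and Chiantini [**BBCC**, §5] treat an arbitrary non-degenerate $V$ in characteristic 0, also by way of Grassmannians of secant spaces.

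The other route is infinitesimal. Abo, Ottaviani and Peterson [**AOP**, Theorem 4.4] obtained the dimension statements independently, using Terracini's lemma and their splitting induction. Sumi, Sakata and Miyazaki [**SSM**] treat the case $s=n+1$ by computing the rank of a Jacobian matrix.

The proof given here uses no linear sections, degrees, Grassmannians or tangent spaces. It does not even use the fact that a $\mathbb P^c$ meets $V$. In a sum $\sum v_i\otimes w_i$, any multiples of $v_1$ added to the other $v_i$ can be absorbed in $w_1$. By induction on $s$, this frees every summand but the first from the constraint of lying on $V$. Doing the same thing again, with a different summand in first place, frees the remaining one.

The ingredients are old. Adding multiples of $v_1$ amounts to projecting $V$ from one of its points, as in a classical proof that $\deg V\geq c+1$. Lemma 1.3 is the standard observation that the vertex of a variety is linear (see e.g. [**Å**]). Absorbing terms into one summand is familiar from the substitution method for tensor rank (see [**BCS**]). A replacement of summands is also performed twice in [**CGG**, Lemma 1.4], there to pass from $s$ to $s+1$ once (0) is known. We have not found the present proof of (0) in the literature.

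Section 1 fixes notation and recalls the facts on generic matrices which, as in [**CGG**], are quoted without proof. Section 2 proves (0) and then the theorem. Two clauses of the statement in [**CGG**], on the defect and on the resolution, need a small correction, which is explained in Remark 2.4.

## 1. Preliminaries.

The ground field $K$ is algebraically closed, of any characteristic. Vector spaces are finite dimensional and carry the Zariski topology. Irreducible sets are non-empty.

**Definition 1.1:** Let $X\subset\mathbb P^M$ be an irreducible non-degenerate projective variety, with affine cone $\widehat X$. The *$s$-th secant variety* $\sigma_s(X)$ is the variety whose affine cone is the closure of $\widehat X+\cdots+\widehat X$ ($s$ summands).

Addition maps the product of the cones over $\sigma_s(X)$ and $X$ onto a dense subset of the cone over $\sigma_{s+1}(X)$. Hence
$$\dim\sigma_{s+1}(X)\leq\dim\sigma_s(X)+\dim X+1. \tag{1}$$
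In particular $\dim\sigma_s(X)$ is at most $\min\{M,\ s(\dim X+1)-1\}$, which is called its *expected dimension*. The expected dimension minus the actual one is the *defect* $\delta_{s-1}(X)$, and $\sigma_s(X)$ is *defective* if the defect is positive.

We quote the following facts about a matrix of indeterminates.

**Proposition 1.2:** *Let $Y\subset\mathbb P^M$, $M=(N+1)(n+1)-1$, be the Segre embedding of $\mathbb P^N\times\mathbb P^n$, and let $m=\min\{n,N\}$. Then $\sigma_s(Y)$ is the locus of $(N+1)\times(n+1)$ matrices of rank at most $s$, so it is $\mathbb P^M$ for $s>m$. For $1\leq s\leq m$:*

*a) $\sigma_s(Y)$ has codimension $(N+1-s)(n+1-s)$;*

*b) it is arithmetically Cohen-Macaulay, and the $(s+1)\times(s+1)$ minors of the generic matrix generate its ideal;*

*c) this ideal is minimally resolved by the Eagon-Northcott complex if $s=m$, and by Lascoux's complex for every $s$ if $\operatorname{char}K=0$.*

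See [**HE**] or [**BV**] for a) and b), and [**EN**], [**L**] and [**W**, Chapter 6] for c).

The only geometry needed for (0) is the next lemma.

**Lemma 1.3:** *Let $C$ be an irreducible closed subset of a vector space $U$. For every $v\in U$, the set $\overline{C+Kv}$ is irreducible and contains $C$. If $C\neq U$, it has larger dimension than $C$ for all $v$ outside a proper linear subspace of $U$.*

*Proof:* The set $C+Kv$ contains $C$ and is an image of the irreducible variety $C\times K$, which gives the first assertion. So the dimension increases unless $v$ belongs to $E=\{v\in U : C+Kv\subseteq C\}$. The set $E$ is closed under scalar multiples and sums. A translate of $E$ lies in $C$, so $E\neq U$ when $C\neq U$. ∎

## 2. The main idea: freeing the summands.

Fix vector spaces $U$ and $W$. For subsets $C_1,\dots,C_s$ of $U$, put
$$S(C_1,\dots,C_s)=\overline{\{\,v_1\otimes w_1+\cdots+v_s\otimes w_s\ :\ v_i\in C_i,\ w_i\in W\,\}}\ \subseteq\ U\otimes W .$$
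This set does not depend on the order of the $C_i$. If $U=K^{N+1}$, $W=K^{n+1}$ and $C$ is the cone over $V$, then $S(C,\dots,C)$ and $S(U,\dots,U)$ are the cones over $\sigma_s(X)$ and $\sigma_s(Y)$. We compare them by means of the identity
$$v\otimes w+\sum_{i=2}^s(v_i+\lambda_iv)\otimes w_i\ =\ v\otimes\Big(w+\sum_{i=2}^s\lambda_iw_i\Big)+\sum_{i=2}^sv_i\otimes w_i \qquad(\lambda_i\in K). \tag{2}$$

The smallest case already shows the whole argument.

**Example 2.1:** Take $X=\mathbb P^1\times\mathbb P^1\times\mathbb P^n$ and $s=2$. Then $C\subset U=K^4$ is the cone over a smooth quadric surface, and $C+Kv$ is dense in $U$ for every $v\neq0$. Using (2) with $v\in C$ gives $S(C,C)=S(C,U)$. Using it with $v\in U$ gives $S(U,C)=S(U,U)$. Since $S(C,U)=S(U,C)$, we get $\sigma_2(X)=\sigma_2(Y)$.

To turn this into an induction, we allow the $C_i$ to be different.

**Lemma 2.2:** *Let $C_1,\dots,C_s$ be irreducible closed subsets of $U$, each of which spans $U$ and has codimension less than $s$. Then*
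$$S(C_1,\dots,C_s)=S(U,\dots,U).$$

*Proof:* We use induction on $s$. If $s=1$, then $C_1=U$. Let $s\geq2$, and write $S=S(C_1,\dots,C_s)$. We first show that
$$S(C_1,C_2,\dots,C_s)=S(C_1,U,\dots,U). \tag{$*$}$$

Since $C_1$ is irreducible and spans $U$, removing finitely many proper linear subspaces from it leaves a dense subset. So, by Lemma 1.3, for $v$ in a dense subset of $C_1$ the $s-1$ sets
$$C_i'=\overline{C_i+Kv},\qquad i=2,\dots,s,$$
all have codimension less than $s-1$. (If $C_i=U$, this holds because $s\geq 2$.) They are irreducible and span $U$, so the induction hypothesis applies to them.

Fix such a $v$, and any $w\in W$. By (2), $S$ contains $v\otimes w+\sum_{i\geq2}u_i\otimes w_i$ for all $u_i\in C_i+Kv$ and $w_i\in W$. As $S$ is closed,
$$S\ \supseteq\ v\otimes w+S(C_2',\dots,C_s')\ =\ v\otimes w+S(\underbrace{U,\dots,U}_{s-1}).$$
These $v$ are dense in $C_1$, so $S$ contains the right-hand side for every $v\in C_1$. Thus $S\supseteq S(C_1,U,\dots,U)$. The opposite inclusion is trivial, and $(*)$ is proved.

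Now the list $(U,\dots,U,C_1)$ also satisfies the hypotheses of the lemma, and its first entry is $U$. Applying $(*)$ to this list as well, we obtain
$$S(C_1,\dots,C_s)=S(C_1,U,\dots,U)=S(U,\dots,U,C_1)=S(U,\dots,U).\qquad∎$$

What remains is a count of dimensions. The theorem of [**CGG**] is the case of the following in which $V$ is the Segre embedding of $\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_t}$, so that
$$N=\prod_{i=1}^t(n_i+1)-1,\qquad d=\sum_{i=1}^tn_i,\qquad c=N-\sum_{i=1}^tn_i .$$

**Theorem 2.3:** *Let $V\subset\mathbb P^N$ be an irreducible non-degenerate projective variety of dimension $d\geq1$ and codimension $c$, and let $n\geq c+1$. Let $X\subset Y\subset\mathbb P^M$, $M=(N+1)(n+1)-1$, be the Segre embeddings of $V\times\mathbb P^n$ and $\mathbb P^N\times\mathbb P^n$. Put $m=\min\{n,N\}$.*

*1) If $1\leq s\leq c$, then $\sigma_s(X)$ has the expected dimension and differs from $\sigma_s(Y)$.*

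*2) If $s=c+1$, then $\sigma_s(X)=\sigma_s(Y)\neq\mathbb P^M$, and this variety has the dimension expected of $\sigma_s(X)$.*

*3) If $c+1<s\leq m$, then $\sigma_s(X)=\sigma_s(Y)\neq\mathbb P^M$. Its dimension falls short of the parameter count $s(\dim X+1)-1$ by exactly $s^2-s(c+1)$, and $\sigma_s(X)$ is defective, with*
$$\delta_{s-1}(X)=\min\{\,s^2-s(c+1),\ (N+1-s)(n+1-s)\,\}.$$

*4) If $s\geq m+1$, then $\sigma_s(X)=\sigma_s(Y)=\mathbb P^M$.*

*5) In cases 2) and 3), the $(s+1)\times(s+1)$ minors of the generic $(N+1)\times(n+1)$ matrix generate the ideal of $\sigma_s(X)$, and $\sigma_s(X)$ is arithmetically Cohen-Macaulay. The ideal is minimally resolved by the Eagon-Northcott complex if $s=m$, and by Lascoux's complex for all these $s$ if $\operatorname{char}K=0$.*

*Proof:* Apply Lemma 2.2 with every $C_i$ equal to the cone over $V$. It gives $\sigma_s(X)=\sigma_s(Y)$ for all $s\geq c+1$. We have $c+1\leq m$, because $d\geq1$ and $n\geq c+1$. So Proposition 1.2 yields 4), 5), and the assertion $\sigma_s(X)=\sigma_s(Y)\neq\mathbb P^M$ in 2) and 3).

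Put $e=\dim X+1=d+n+1$. For $s\leq m$, Proposition 1.2 a) reads
$$\dim\sigma_s(Y)=s(N+n+2-s)-1=(se-1)+s(c+1-s). \tag{3}$$

For $s=c+1$ this is $se-1$, which proves 2).

For $c+1<s\leq m$ it is less than $se-1$ by $s^2-s(c+1)>0$, and less than $M$ by $(N+1-s)(n+1-s)>0$. This proves 3).

Finally let $s\leq c$. By (1) and part 2),
$$se-1\ \geq\ \dim\sigma_s(X)\ \geq\ \dim\sigma_{c+1}(X)-(c+1-s)e\ =\ se-1 .$$
So $\sigma_s(X)$ has the expected dimension $se-1$, while $\dim\sigma_s(Y)>se-1$ by (3). This proves 1). ∎

**Remark 2.4:** The wording above departs from [**CGG**, Theorem 2.4] in two places. The variety $X=\mathbb P^1\times\mathbb P^1\times\mathbb P^3\subset\mathbb P^{15}$, for which $c=1$ and $N=n=3$, shows that both changes are necessary.

i) In [**CGG**] the defect in 3) is given as $s^2-s(c+1)$. This number is always the shortfall from the parameter count, but it is the defect (as defined there and here) only when that count is at most $M$. In the example, $\sigma_3(X)$ is the hypersurface defined by a $4\times4$ determinant. Its defect is 1, whereas $s^2-s(c+1)=3$.

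ii) In [**CGG**] the resolution is said to be the Eagon-Northcott complex throughout cases 2) and 3). That complex resolves ideals of maximal minors, which is the case $s=m$. In the example, the ideal of $\sigma_2(X)$ has height 4 and 16 minimal generators. An ideal of height 4 minimally resolved by an Eagon-Northcott complex has $\binom{p+3}{3}$ generators for some $p$, and this number is never 16.

The statement on Grassmann secant varieties from which [**CGG**] starts now follows as a consequence.

**Corollary 2.5:** *Let $V$ be as in Theorem 2.3, and let $c<s\leq N+1$. Then the linear spaces spanned by $s$ independent points of $V$ are dense in the Grassmannian $\mathbb G(s-1,N)$.*

*Proof:* Take $W=K^s$ in Lemma 2.2. The sums $\sum_{i=1}^s v_i\otimes w_i$ with $v_i\in\widehat V$ are then dense in the space of $(N+1)\times s$ matrices. Those of rank $s$ are therefore dense in the open set of all matrices of rank $s$. Taking column spaces is a surjective morphism from this open set to $\mathbb G(s-1,N)$, and it sends such a sum to $\langle v_1,\dots,v_s\rangle$. ∎
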